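# Hyperbolic Cusps and Closed String Field Theory: Exact String Vertices and a Single Cover of the Moduli Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moosavian and Pius built closed string vertices from hyperbolic surfaces with cusps and corrected them to second order in a small cutoff $c_*$. We give an exact correction for every genus, every number of punctures and every $c_*\le 1.4$. The corrected vertices satisfy the quantum Batalin–Vilkovisky master equation. Their Feynman diagrams produce each Riemann surface exactly once, with local coordinates that vary smoothly over the whole moduli space. They agree with the uncorrected vertices on all surfaces of systole at least $c_*+c_*^4/25$, and the exponent $4$ cannot be improved.

## 1 Introduction

The interactions of closed string field theory are integrals over string vertices, which are families of Riemann surfaces with local coordinates at the punctures. The action is gauge invariant if these families satisfy a geometric version of the Batalin–Vilkovisky (BV) master equation [1, 2]. Ideally they also decompose the moduli space, so that each surface belongs to one Feynman diagram. Zwiebach proposed to obtain both properties from minimal area metrics [1], which are hard to control in higher genus.

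Moosavian and Pius [3] used the hyperbolic metric with cusps instead. Their naive vertex consists of the surfaces with no closed geodesic shorter than $c_*\ll1$. Plumbing two cusps does not produce a hyperbolic metric, so the naive cells do not fit together. Using expansions of Wolpert and Obitsu [4, 5], they removed the mismatch at order $c_*^2$ and obtained an approximately gauge invariant theory. The review [6] still describes this construction as approximate.

Costello and Zwiebach [7] then solved the master equation exactly by replacing the cusps with geodesic borders; see also [8]. Their vertices obey a topological recursion [9], and Yu recently established their master equation at the level of chains [10]. The master equation implies only that the Feynman diagrams cover the moduli space with degree one, so that a surface could occur several times with cancelling signs. Whether the diagrams form a section was left open in [7]. We know of no explicit vertices for which the literature proves this in all genera.

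We return to cusps and prove both properties. For every $c_*\le1.4$ we construct vertices with the following features (Theorem 5).

- The quantum master equation holds exactly.
- The Feynman diagrams cover the compactified moduli space exactly once. Over the smooth surfaces they form a $C^\infty$ section of the bundle of local coordinates.
- The vertices differ from the naive ones only where the systole lies between $c_*$ and $c_*+c_*^4/25$, whatever the genus.

A correction of order $c_*^4$ to the vertex region is unavoidable (Proposition 2).

The idea is to pass continuously from gluing along geodesics to gluing along horocycles, through gluing along curves of constant geodesic curvature. Such gluings are known in the theory of Kleinian groups. Parker and Parkkonen [11] and Maloni [12] use them to connect complex Fenchel–Nielsen coordinates with Kra's plumbing coordinates [13], and they are the negative graftings of [14]. When all the glued ends are cusps, the uniqueness we need is closely related to Maskit's theorem on Koebe groups [15]. Our proof follows the plan of Scannell and Wolf for positive grafting [16], namely infinitesimal rigidity followed by properness. Rigidity comes from the sign of a boundary term, as in [17]. The new ingredients are a relation between the length and the modulus of a neck, and an explicit slope condition on that relation which prevents the cells from folding.

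Section 2 recalls the consistency conditions and section 3 the naive vertices. Section 4 introduces the interpolating gluing and shows that it gives global coordinates on Teichmüller space. Section 5 constructs the exact vertices. Smooth dependence on the parameters is checked in the appendix.

## 2 The cell decomposition of the moduli space

Throughout, $2g-2+n>0$ and $d=3g-3+n$. We write $\mathcal T_{g,n}$ and $\mathcal M_{g,n}$ for the Teichmüller and moduli spaces. The bundle $\widehat{\mathcal P}_{g,n}\to\mathcal M_{g,n}$ records local coordinates at the punctures, up to phases. A string vertex $\mathcal V_{g,n}$ is a section of this bundle over a compact region $\mathcal W_{g,n}$.

A Feynman diagram joins surfaces belonging to vertices by plumbing pairs of punctures,
$$\widetilde w\,\widetilde w'=t,\qquad |t|<1. \tag{2.1}$$
The value $t=0$ gives a node. The geometric master equation is
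$$\partial\mathcal V_{g,n}=-\frac12\sum\{\mathcal V_{g_1,n_1},\mathcal V_{g_2,n_2}\}-\Delta\mathcal V_{g-1,n+2}. \tag{2.2}$$
The sum runs over $g_1+g_2=g$, $n_1+n_2=n+2$ and the distributions of the labels. The bracket sews two surfaces by (2.1) with $|t|=1$, and $\Delta$ does the same to an unordered pair of punctures on one surface. As in [3], these terms are oriented as boundaries of the diagrams with one propagator.

We read (2.2) as an equality of integration currents with the usual orbifold weights. In this form it implies the quantum BV master equation for the string field action [1, 2].

## 3 The naive string vertices using the hyperbolic metric

**Collar coordinates.** Let $z=x+\mathrm iy$. For $\ell\ge0$ the strip $0<x<\pi/\ell$, with line element
$$\rho_\ell(x)|dz|,\qquad \rho_\ell(x)=\frac{\ell}{\sin \ell x},\qquad \rho_0(x)=\frac1x, \tag{3.1}$$
is a model of the hyperbolic plane. Its quotient by $z\sim z+\mathrm i$ has a closed geodesic of length $\ell$ at $x=\pi/2\ell$, or a cusp at $x=\infty$ if $\ell=0$.

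An *end* of a hyperbolic surface will mean a geodesic border or a cusp. Every end has such a coordinate $z$, with $x$ increasing towards the end, and $z$ is unique up to an imaginary translation. Formulas at $\ell=0$ are understood as limits.

We write $\ell_\Sigma(\gamma)$ for the hyperbolic length of a curve on a punctured Riemann surface $\Sigma$, and $\mathrm{sys}\,\Sigma$ for the least length of a simple closed geodesic. A cylinder of circumference $1$ and height $M$ has modulus $M$. We use three standard facts.

- **(C1)** At ends of length $\ell<\pi$, the regions $x>1/2$ are embedded and pairwise disjoint. They meet no other border and no interior simple closed geodesic. In particular, an interior simple closed geodesic of length $\ell<\pi$ has a collar of modulus $\pi/\ell-1$.
- **(C2)** Distinct simple closed geodesics of length at most $\pi/2$ are disjoint.
- **(C3)** An annulus of modulus $M$ around $\gamma$ gives $\ell_\Sigma(\gamma)\le\pi/M$. The cores of two annuli of modulus greater than $1$ have intersection number zero.

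The first two follow from the collar theorem [18, Ch. 4]. Indeed, the standard collar is $x>\ell^{-1}\arctan\sinh(\ell/2)$, this bound is at most $1/2$, and $\pi/2<2\,\mathrm{arcsinh}\,1$. The third follows from the Schwarz lemma and the length–area inequality.

**The naive vertex.** Put $m_*=\pi/c_*$. The vertex $\mathcal V^0_{g,n}$ of [3] lies over $\{\mathrm{sys}\ge c_*\}$. Its local coordinates are
$$\widetilde w=e^{\pi m_*}w,\qquad w=e^{-2\pi z}, \tag{3.2}$$
where $z$ is the cusp coordinate of the hyperbolic metric. The plumbing relation (2.1) becomes
$$z+z'=m+\mathrm i\theta,\qquad t=e^{-2\pi(m-m_*+\mathrm i\theta)}. \tag{3.3}$$

The Fenchel–Nielsen gluing of two borders of length $\ell$ with twist $\ell\theta$ is also $z+z'=m+\mathrm i\theta$, now with $m=\pi/\ell$. So the naive prescription uses $\ell=\pi/m$ for $m\le m_*$ and $\ell=0$ for $m>m_*$. We shall remove this jump.

## 4 From the cut and paste construction to the plumbing fixture

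### 4.1 The interpolating gluing

Choose a second cutoff $c$ such that
$$c_*<c\le\frac\pi2,\qquad \frac\pi c+\frac{c^2}{12}<\frac{\pi}{c_*}, \tag{4.1}$$
and put $m_0=\pi/c\ge2$. For $c_*\le1.4$ one may take
$$c=c_*+\frac{c_*^4}{25}.$$
For this choice $c/c_*<1.11$, so $c<\pi/2$. The second inequality in (4.1) reads $(c/c_*)^3<12\pi/25$, which also holds.

**The profile.** Fix a smooth function $h$ on $(0,\infty)$ with $0\le h(m)\le\pi^2/m^2$ and
$$h=\frac{\pi^2}{m^2}\ \ (m\le m_0),\qquad h=0\ \ (m\ge m_*),\qquad -12<h'\le0\ \ (m\ge m_0). \tag{4.2}$$
Such a function exists because (4.1) says $h(m_0)<12(m_*-m_0)$. Follow the graph of $\pi^2/m^2$ slightly past $m_0$, descend to zero along a line of slope slightly greater than $-12$, and round the two corners.

**The glued surface.** Let $P=\{\gamma_1,\dots,\gamma_d\}$ be a pants decomposition and let $(m,\theta)\in(0,\infty)^d\times\mathbb R^d$. Take hyperbolic pairs of pants with cusps at the punctures and with ends of length
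$$\ell_j=\sqrt{h(m_j)}$$
at $\gamma_j$. At each end, place $y=0$ on one of the perpendiculars that join it to the other ends. At the two ends belonging to $\gamma_j$, remove the regions $x>m_j/2$ and glue by
$$z+z'=m_j+\mathrm i\theta_j. \tag{4.3}$$

If $m_j\le m_0$, nothing is removed and this is the Fenchel–Nielsen gluing. If $m_j\ge m_0$, then $\ell_j\le c$ and $1\le m_j/2\le\pi/2\ell_j$, so the cut lies inside the collar (C1). The two collars then join into a *neck* $1/2<x<m_j-1/2$. Its conformal factor is $\rho_{\ell_j}(x)$ on the left half and $\rho_{\ell_j}(m_j-x)$ on the right half.

We mark the surfaces by continuing the Fenchel–Nielsen marking, so that $\theta_j\to\theta_j+1$ is a Dehn twist. This defines a map
$$\Sigma_P:(0,\infty)^d\times\mathbb R^d\to\mathcal T_{g,n}.$$
By the appendix it is smooth, also where some $\ell_j$ vanish.

### 4.2 Hyperbolic lengths and the mismatch of the naive vertices

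**Lemma 1.** *On $\Sigma=\Sigma_P(m,\theta)$ we have $\ell_\Sigma(\gamma_j)\ge\pi/m_j$ for every $j$. If $m_j\ge m_0$, then also $\ell_\Sigma(\gamma_j)\le\pi/(m_j-1)$.*

*Proof.* The upper bound is (C3) applied to the neck.

For the lower bound, tile the universal cover $\widetilde\Sigma$ by the lifts of the truncated pants. The tiles form a tree. Each tile $Y$ embeds isometrically in a hyperbolic plane $\mathbb H_Y$, and each side $e$ of $Y$ determines a strip coordinate $z_e$ on $\mathbb H_Y$. The tile is the complement of the regions $D_e=\{x_e>m_e/2\}$. By (C1) these regions have disjoint closures.

We claim that the embedding of $Y$ extends holomorphically to all of $\widetilde\Sigma$, and that
$$m_e/2\le x_e<m_e\quad\text{on the part of $\widetilde\Sigma$ beyond $e$.} \tag{4.4}$$
We use induction on the number of tiles crossed, for all pairs $(Y,e)$ at once. Let $Y'$ be the tile across $e$. By the inductive hypothesis, its embedding extends beyond each of its other sides $f$ with values in the closure of the corresponding region $D_f\subset\mathbb H_{Y'}$. All these values, and $Y'$ itself, satisfy $0<x'_e\le m_e/2$. Define $z_e$ there by (4.3). Then (4.4) holds. Since $m_e\le\pi/\ell_e$, the number $z_e$ represents a point of $\mathbb H_Y$. This proves the claim.

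Now let $e$ be a lift of $\gamma_j$. The extension of $z_e$ is a holomorphic map
$$Z:\widetilde\Sigma\to\{0<x<m_j\}.$$
It carries the deck transformation along $e$ to translation by $\pm\mathrm i$. In the hyperbolic metric of this strip, the translation length is $\pi/m_j$. The Schwarz–Pick lemma gives the lower bound. ∎

The same map detects the mismatch of the naive cells. An upper bound of the order found below is known for fixed topology [4].

**Proposition 2.** *As $c_*\to0$, every sphere obtained by sewing two copies of $\mathcal V^0_{0,3}$ with $|t|=1$ satisfies*
$$\mathrm{sys}\,\Sigma\ \ge\ c_*+\frac{c_*^4}{512\pi^2}+O(c_*^6). \tag{4.5}$$

*Proof.* Here $m=m_*$ and $\ell=0$. By Lemma 1 and (C2), the sewing curve $\gamma$ realizes the systole when $c_*$ is small.

The group of a tile is $\Gamma(2)$, acting on $\tau=2\mathrm iz_e$. Its element $\tau\mapsto\tau/(2\tau+1)$ maps $\{x_e\ge m\}$ to $\{x_f\ge m\}$ for another side $f$. In the $z_e$-plane this is a disc of diameter $\delta=1/(16m)$ tangent to $x=0$. By (4.4), $Z$ omits this disc and its translates. After a vertical shift, $Z$ therefore omits the slits $(0,\delta]+\mathrm i\mathbb Z$.

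The relation $\cosh\pi W=\cosh\pi Z/\cosh\pi\delta$ defines a conformal map of the slit half-plane onto the right half-plane, commuting with translation by $\mathrm i$. Since $\mathrm{Re}\,Z<m$, we have $\sinh(\pi\,\mathrm{Re}\,W)\le\cosh\pi m/\cosh\pi\delta$. Hence
$$0<\mathrm{Re}\,W\le m-\frac{\pi}{512m^2}+O(m^{-4}).$$
Applying the Schwarz–Pick lemma to $W$ gives (4.5). ∎

In any exact solution with the cubic vertex $\mathcal V^0_{0,3}$, these spheres form the boundary of the quartic vertex. They lie in the interior of the naive region. Changing the local coordinates on the quartic vertex is therefore not enough: its boundary must move by at least the amount in (4.5).

### 4.3 Global coordinates on Teichmüller space

**Theorem 3.** *For every pants decomposition $P$, the map $\Sigma_P$ is a diffeomorphism onto $\mathcal T_{g,n}$.*

Where all $m_j\le m_0$, these coordinates are the Fenchel–Nielsen coordinates. Where all $m_j\ge m_*$, the numbers $m_j+\mathrm i\theta_j$ are Kra's holomorphic plumbing coordinates, up to normalization.

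*Proof.* We show that the differential is injective, and then that the map is proper.

**The linearized equation.** Let $(\dot m,\dot\theta)$ lie in the kernel of the differential, and put $\Sigma_s=\Sigma_P(m+s\dot m,\theta+s\dot\theta)$. Fill in the punctures and trivialize this family by diffeomorphisms $F_s:\Sigma_0\to\Sigma_s$ that respect the punctures, with $F_0=\mathrm{id}$.

By assumption, the first order Beltrami differential of $F_s$ is $\bar\partial$ of a smooth vector field vanishing at the punctures. Correcting $F_s$ by the flow of this field, we may assume that $F_s$ is conformal to first order in $s$. A dot will denote the derivative at $s=0$ after pulling back by $F_s$. The variation of a holomorphic coordinate is then a holomorphic function.

Let $J=\{j:m_j\ge m_0\}$. By (4.2) we can choose $x_0\in(1/2,1)$ with
$$\tfrac23x_0^3\,|h'(m_j)|<1\qquad(j\in J). \tag{4.6}$$
Let $\Omega$ be $\Sigma_0$ with the cylinders $x_0<x<m_j-x_0$, $j\in J$, removed. On $\Omega$ the glued metrics $G_s$ are smooth and have curvature $-1$. Thus $\dot G=2uG_0$, where the function $u$ satisfies $\nabla^2u=2u$.

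At a puncture, $\dot w$ is holomorphic and vanishes at $w=0$, so $\dot z$ is holomorphic in $w$. It follows that $u=O(1/x)$ and $u_x=O(1/x^2)$ there. The punctures contribute nothing to Green's identity, which reads
$$\int_\Omega\big(|\nabla u|^2+2u^2\big)\,dA+\sum_{j\in J}Q_j=0,\qquad Q_j=\int_0^1\Big[u\,u_x\Big]_{x=x_0}^{x=m_j-x_0}dy. \tag{4.7}$$
We shall show that $Q_j\ge0$, and that equality forces $\dot m_j=0$.

**The boundary values.** Fix $j\in J$ and drop the index. The function $\dot z$ is holomorphic and periodic on the neck. Put $R=\mathrm{Re}\,\dot z$, and regard $\phi=\log\rho_\ell$ as a function of $x$ and $h=\ell^2$. Near $x=x_0$ and near $x=m-x_0$ we have, respectively,
$$\begin{aligned}u&=R_x+\phi_x(x)\,R+\dot h\,\phi_h(x),\\ u&=R_x+\phi_x(m-x)\,(\dot m-R)+\dot h\,\phi_h(m-x),\end{aligned} \tag{4.8}$$
where $\dot h=h'\dot m$. Define
$$p=-\phi_x(x_0)=\ell\cot\ell x_0,\qquad r=\phi_{xx}(x_0)=\rho_\ell(x_0)^2,$$
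$$A_1=\phi_h(x_0)=\frac{1-\ell x_0\cot\ell x_0}{2\ell^2},\qquad A_2=\frac{\phi_{hx}(x_0)}{r}=\frac{2\ell x_0-\sin2\ell x_0}{4\ell^3}.$$
All four numbers are positive, because $\ell x_0<\pi/2$. The inequality $a-\sin a\le a^3/6$ gives $A_2\le x_0^3/3$. Different Fourier modes in $y$ contribute separately to $Q$.

**The nonconstant modes.** Put $\xi=x-m/2$ and $H=m/2-x_0>0$. A nonconstant mode of $R$ is $f(\xi)\cos ky$ or $f(\xi)\sin ky$, with $k>0$ and $f''=k^2f$. By (4.8), the corresponding coefficients of $u$ and $u_x$ at $\xi=\pm H$ are
$$f'\pm pf\qquad\text{and}\qquad(k^2+r)f\pm pf'.$$
Using $(ff')'=f'^2+k^2f^2$, we find that the mode contributes
$$\frac{k^2+r+p^2}{2}\int_{-H}^{H}\big(f'^2+k^2f^2\big)\,d\xi+\frac p2\sum_{\xi=\pm H}\big(f'^2+(k^2+r)f^2\big)\ \ge\ 0 .$$

**The constant mode.** Since $\dot z$ is holomorphic and periodic, the mean of $R$ over a circle is a constant $b_1$, independent of $x$. Put $b_2=\dot m-b_1$. On side $a=1,2$, the mean of $u$ is $-pb_a+\dot hA_1$, and its derivative towards the middle of the neck is $r(b_a+\dot hA_2)$. The contribution to $Q$ is
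$$r\sum_{a=1,2}(pb_a-\dot hA_1)(b_a+\dot hA_2)=\frac r2\Big[p\,(b_1-b_2)^2+\dot m^2\,(p-2h'A_1)(1+2h'A_2)\Big]. \tag{4.9}$$
The factor $p-2h'A_1$ is positive because $h'\le0$. The factor $1+2h'A_2$ is positive by (4.6). This proves the assertion about $Q_j$, and it is where the slope $12$ is used.

**Vanishing of the tangent vector.** Now (4.7) gives $u=0$ on $\Omega$ and $\dot m_j=0$ for $j\in J$. For $j\notin J$, the curve $\gamma_j$ is a closed geodesic in $\Omega$ of length $\pi/m_j$. The variation of this length is the integral of $u$ along it, so again $\dot m_j=0$.

The pairs of pants therefore do not depend on $s$. On the part of each pair of pants that lies in $\Omega$, the velocity of $F_s$ is a Killing field. It vanishes, because the group of a pair of pants has trivial centralizer. So $\dot z$ vanishes on an open set on one side of $\gamma_j$, and $\dot z'$ vanishes on an open set on the other. Both are holomorphic on a collar of $\gamma_j$, so both vanish throughout it. Equation (4.3) gives $\dot\theta_j=0$. Hence $\Sigma_P$ is a local diffeomorphism.

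**Properness.** On a compact set $K\subset\mathcal T_{g,n}$, the lengths $\ell_\Sigma(\gamma_j)$ are bounded above and away from zero. By Lemma 1, the $m_j$ on $\Sigma_P^{-1}(K)$ lie in a compact interval $I\subset(0,\infty)$. The set $\Sigma_P(I^d\times[0,1]^d)$ is compact. Since the mapping class group acts properly discontinuously, only finitely many products of Dehn twists along $P$ move this set so that it meets $K$. Thus $\theta$ is bounded too.

A proper local diffeomorphism between connected manifolds is a covering, and $\mathcal T_{g,n}$ is simply connected. ∎

## 5 Exactly gauge invariant closed string field theory using the corrected string vertices

### 5.1 Removing the choice of pants decomposition

**Seamed structures.** A *seamed structure* on a punctured Riemann surface $\Sigma$ presents it as a gluing of finitely many hyperbolic surfaces of finite area, called pieces, subject to three conditions.

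1. The punctures of $\Sigma$ are cusps of the pieces, and the remaining ends are paired.
2. Each pair, called a *seam* $\gamma$, carries a number $m_\gamma>m_0$. Its two ends have length $\sqrt{h(m_\gamma)}$, are truncated at $x=m_\gamma/2$, and are glued by (4.3).
3. No piece has an interior simple closed geodesic shorter than $c$.

There may be no seams. Two structures are the same if they give the same seams, numbers and metric on $\Sigma$.

Let $P$ be any pants decomposition containing the seams. Cut the pieces along the geodesics of the other curves of $P$, and assign to these the numbers $m_j=\pi/\ell_j\le m_0$. This presents $\Sigma$, with its structure, as some $\Sigma_P(m,\theta)$.

**Theorem 4.** *Every $\Sigma\in\mathcal T_{g,n}$ has exactly one seamed structure. On a neighbourhood of $\Sigma$, this structure is given by $\Sigma_P$ for a single $P$.*

*Proof.* For uniqueness, consider two structures on $\Sigma$. Every seam has a neck of modulus $m_\gamma-1>1$. By (C3), the seams of both structures belong, up to isotopy, to one pants decomposition $P$. By Theorem 3 the two structures have the same parameters. The two identifications of $\Sigma$ with the glued surface then differ by a conformal automorphism isotopic to the identity, which is trivial.

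For existence, let $E\subset\mathcal T_{g,n}$ be the set of surfaces with a seamed structure. It contains $\Sigma_P(m,\theta)$ whenever all $m_j>m_0$, since a pair of pants has no interior simple closed geodesic. We show that $E$ is open and closed.

*Openness.* Let $\Sigma\in E$. By (C2), we can choose $P$ to contain the seams and all interior simple closed geodesics of the pieces that have length exactly $c$. For parameters $(m,\theta)$ near those of $\Sigma$, glue the untruncated pants with twists $\ell_j\theta_j$ along the curves of $P$ that are not seams of $\Sigma$. Call the resulting hyperbolic surface $X(m,\theta)$. At the original parameters it is the union of the pieces.

By (C1), the interior simple closed geodesics of $X(m,\theta)$ lie in the compact part obtained by deleting $x>3/4$ at all ends. This part varies smoothly with the parameters, so the lengths change by factors uniformly close to $1$. The length spectrum is discrete. Hence all such geodesics outside $P$ remain longer than $c$.

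Each curve of $P$ either has $m_j>m_0$, and is declared a seam, or has length at least $c$. The new pieces are subsurfaces of $X(m,\theta)$, so condition 3 holds. By Theorem 3 these parameters fill a neighbourhood of $\Sigma$. This also proves the last sentence of the theorem.

*Closedness.* Let $\Sigma_k\in E$ converge to $\Sigma$. By Lemma 1, the seams of $\Sigma_k$ have hyperbolic length at most $\pi$, so only finitely many isotopy classes occur. Pass to a subsequence with a fixed set of seams, and fix $P$ containing it. By Theorem 3 the parameters converge.

Condition 3 passes to the limit, but some seams may reach $m_j=m_0$. Along those curves the limiting pieces join smoothly across a geodesic of length $c$, and we no longer count them as seams. Any simple closed geodesic crossing one of them is longer than $c$, by (C2). So condition 3 holds for the merged pieces, and $\Sigma\in E$.

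Since $\mathcal T_{g,n}$ is connected, $E=\mathcal T_{g,n}$. ∎

### 5.2 The corrected string vertices

**The corrected vertex.** At each puncture of $\Sigma$, define $\widetilde w$ by (3.2), where $z$ is now the cusp coordinate of the *seamed structure*. This gives a section $\sigma$ of $\widehat{\mathcal P}_{g,n}$ over all of $\mathcal M_{g,n}$. Set
$$\mathcal W_{g,n}=\{\Sigma:\ m_\gamma\le m_*\text{ for every seam }\gamma\},\qquad \mathcal V_{g,n}=\sigma(\mathcal W_{g,n}).$$

**Theorem 5.** *Let $c_*$ and $c$ satisfy (4.1), for instance $c_*\le1.4$ and $c=c_*+c_*^4/25$. The following statements hold for all $g$ and $n$.*

*(a) The section $\sigma$ is smooth and is compatible with relabelling and complex conjugation. Its closed coordinate discs are disjoint.*

*(b) The region $\mathcal W_{g,n}$ is a compact orbifold with corners, and*
$$\{\mathrm{sys}\ge c\}\subset\mathcal W_{g,n}\subset\{\mathrm{sys}\ge c_*\}.$$
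*Over $\{\mathrm{sys}\ge c\}$, the vertex $\mathcal V_{g,n}$ coincides with $\mathcal V^0_{g,n}$.*

*(c) Every point of $\overline{\mathcal M}_{g,n}$ is produced by exactly one Feynman diagram with one choice of its data, up to isomorphism. Over $\mathcal M_{g,n}$, the local coordinates produced by the Feynman rules are those of $\sigma$.*

*(d) The master equation (2.2) holds exactly.*

*(e) At any puncture of any $\Sigma\in\mathcal M_{g,n}$, let $w$ and $w_\Sigma$ be the cusp coordinates of the seamed structure and of the hyperbolic metric. Then*
$$1\le\left|\frac{dw_\Sigma}{dw}(0)\right|\le e^{\pi c^2}.$$

*Proof.* **(a)** Smoothness follows from Theorems 3 and 4 and the appendix. The symmetries follow from uniqueness. The coordinate discs are the regions $x\ge m_*/2>1$, which are disjoint by (C1).

**(b)** If $\mathrm{sys}\,\Sigma\ge c$, the hyperbolic metric with no seams is a seamed structure, hence the only one. This gives the first inclusion and the agreement with $\mathcal V^0_{g,n}$.

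Suppose instead that $\ell_\Sigma(\alpha)<c_*$ for a simple closed curve $\alpha$. By (C1), $\alpha$ has a collar of modulus greater than $1$. By (C3) it crosses no seam, so some $P$ contains both $\alpha$ and the seams. Lemma 1 gives $m_\alpha>m_*$. Thus $\alpha$ is a seam and $\Sigma\notin\mathcal W_{g,n}$, which proves the second inclusion.

In the charts of Theorem 4, the region is given by the inequalities $m_j\le m_*$. It is therefore a closed suborbifold with corners. It is compact because $\{\mathrm{sys}\ge c_*\}$ is compact [19].

**(c)** Let $\Sigma$ be smooth, and cut it along the seams with $m_\gamma>m_*$. At these seams $h=0$, so the cut ends are truncated cusps. Restoring the cusps gives surfaces with seamed structures in which all $m_\gamma\le m_*$. By uniqueness these surfaces, with their cusp coordinates, belong to the vertices. By (3.3), $\Sigma$ is obtained from them by plumbing with $0<|t|<1$. So $\Sigma$ comes from a Feynman diagram.

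Conversely, take any Feynman diagram with nonzero plumbing parameters. The seamed structures of its vertices combine, by (3.3), into a seamed structure on the plumbed surface. The propagators are exactly the seams with $m_\gamma>m_*$, and the coordinates at the external punctures are unchanged. By Theorem 4, the surface determines the graph, the surfaces at its vertices and the plumbing parameters. The external coordinates are those of $\sigma$.

For a nodal surface, the nodes are the propagators with $t=0$. The preceding argument applies to each component of the normalization.

**(d)** A point on a boundary face of $\mathcal W_{g,n}$ is a surface in $\mathcal W_{g,n}$ together with a seam having $m_\gamma=m_*$. Cut along this seam as in (c). The result is one or two surfaces belonging to vertices, an unordered pair of their punctures, and a phase $t=e^{-2\pi\mathrm i\theta}$. Sewing is the inverse operation. Both operations preserve the coordinates at the other punctures and are compatible with isomorphisms. Hence the two sides of (2.2) consist of the same families, with the same orbifold weights. The factor $1/2$ accounts for the two orderings in the separating terms.

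To compare orientations, recall that $m_j+\mathrm i\theta_j$ are holomorphic coordinates where all $m_j>m_*$. By Theorem 3, the form $\prod_jdm_j\wedge d\theta_j$ then gives the complex orientation everywhere. The same holds for the moduli spaces of the cut surfaces. So the diagram with one propagator, which is locally $m_j>m_*$, carries the complex orientation of $\mathcal M_{g,n}$. It induces on the face $m_j=m_*$ the orientation opposite to that induced by $\mathcal W_{g,n}$. This is the sign in (2.2).

**(e)** Let $G$ be the seamed metric and write the hyperbolic metric as $G_\Sigma=e^{2\psi}G$. The holomorphic maps $\widetilde\Sigma\to\mathbb H_Y$ of Lemma 1 are isometries for $G$ on $Y$. The Schwarz–Pick lemma therefore gives $\psi\ge0$.

For an upper bound we build a barrier. On the neck of a seam with parameters $m$ and $\ell$, put $q=\ell\cot(\ell/2)$. Since $\ell\le\pi/2$, we have $q\ge\pi/2$. Choose $\lambda\in(0,\pi/(m-1))$ with
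$$\lambda\tan\frac{\lambda(m-1)}2=q.$$
Then $\lambda<2c$. The factor $\chi=\lambda/\cos\big(\lambda(x-m/2)\big)$ defines a metric of curvature $-1$ on the neck. At both ends of the neck it has the same logarithmic derivative as the conformal factor of $G$, and
$$\frac{\chi^2}{\rho_\ell^2}=\frac{q^2+\lambda^2}{q^2+\ell^2}\le1+\frac{16c^2}{\pi^2}\le e^{2c^2}.$$

Let $\widehat G=e^{2c^2}G$ outside the necks. On each neck let $\widehat G=a^2\chi^2|dz|^2$, with the constant $a\ge1$ chosen for continuity. This metric is $C^{1,1}$ and has curvature at least $-1$ almost everywhere. The function $\log(G_\Sigma/\widehat G)$ is negative near the punctures and strictly subharmonic wherever it is positive. By the maximum principle it is nowhere positive. Thus $\psi\le c^2$ outside the necks.

In the cusp $x\ge1/2$ of a puncture,
$$\psi_{xx}+\psi_{yy}=\frac{e^{2\psi}-1}{x^2}\ge\frac{2\psi}{x^2},$$
and $\psi\to0$ as $x\to\infty$. The function $c^2/(2x)$ solves the corresponding linear equation, so the maximum principle gives $\psi\le c^2/(2x)$. Finally, if $|dw_\Sigma/dw|(0)=e^{2\pi b}$, then $\psi=b/x+O(x^{-2})$. Hence $0\le b\le c^2/2$. ∎

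By [1, 2], the closed string field action built on $\mathcal V_{g,n}$ satisfies the quantum BV master equation to all orders in the string coupling, with no remainder in $c_*$.

### 5.3 Examples

**The vertex $\mathcal V_{0,3}$.** There are no seams, so the cubic vertex is that of [3].

**The vertex $\mathcal V_{0,4}$.** It consists of the naive vertex over $\{\mathrm{sys}\ge c\}$ and one annulus
$$m_0<m\le m_*,\qquad\theta\in\mathbb R/\mathbb Z$$
for each of the three channels. A point of an annulus is obtained by gluing two pairs of pants with ends $(0,0,\sqrt{h(m)})$. At $m=m_*$ these are two cubic vertices, and the annulus meets the Feynman region of its channel.

**The vertex $\mathcal V_{1,1}$.** There is one such annulus. The gluing (4.3) is the Fenchel–Nielsen gluing with the complex twist $\ell\theta+\mathrm i(\pi-\ell m)$. Substituting this twist in the trace formulas for the punctured torus [11] gives the holonomy of the seam and of a dual curve:
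$$\mathrm{tr}\,T_1=2\cosh\frac\ell2,\qquad \mathrm{tr}\,T_2=2\coth\frac\ell2\,\sin\frac{\ell(m+\mathrm i\theta)}2,\qquad \ell^2=h(m).$$
Here $\theta$ is measured from the perpendicular joining the glued ends. Both expressions are analytic in $\ell^2$. They are real for $m\le m_0$. For $m\ge m_*$ they equal $2$ and $2(m+\mathrm i\theta)$, the values for the plumbed torus.

## 6 Discussions

The perturbative correction of [3] can be replaced by an exact one, in which a short geodesic of length $\pi/m$ is exchanged for a seam joining two ends of length $\sqrt{h(m)}$. The slope bound on $h$ makes the resulting Feynman diagrams a single cover. That bound is local to each neck, which is why none of the constants in Theorem 5 depends on the genus.

The exponent in the width $c_*^4/25$ is optimal by Proposition 2. We do not claim that the constants $25$ and $1.4$ are optimal. The vertices are explicit in terms of hyperbolic pieces and Möbius gluings, but expressing their local coordinates in algebraic coordinates on the surface still requires solving a uniformization problem, as it does in [3, 7].

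## A Smooth dependence on the squared lengths

A pair of pants is the double of a region bounded by its three perpendiculars. In the hyperboloid model, their inward unit normals $e_1,e_2,e_3$ satisfy $\langle e_1,e_2\rangle=-\cosh(\ell_3/2)$ and the cyclic permutations of this relation. These products are entire functions of $h_a=\ell_a^2$. The Gram matrix has signature $(2,1)$ for all $h_a\ge0$. Locally, the normals can therefore be chosen analytically in $(h_1,h_2,h_3)$, including where some $h_a=0$.

The map
$$\zeta=\frac2\ell\tan\frac{\ell z}2$$
is an isometry from the strip (3.1) onto the right half-plane. It is analytic in $h=\ell^2$ and equals $z$ at $h=0$. It sends the lines $y=0$ and $y=1/2$ to geodesics whose normals are linearly independent, depend analytically on $h$, and have product $-\cosh(\ell/2)$.

The group $SO(2,1)$ acts freely on linearly independent pairs of vectors. By the implicit function theorem, the isometry that matches these two geodesics with two of the perpendiculars depends analytically on the $h_a$. So the metric and the collar coordinates of the pants depend analytically on the $h_a$ on compact sets, and the cusps at the punctures have the fixed form (3.1).

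Since $h$ and the gluing (4.3) are smooth in $(m,\theta)$, we obtain a smooth family of compact Riemann surfaces with marked points and local coordinates. Its classifying map to $\mathcal T_{g,n}$ is smooth.

## References

1. B. Zwiebach, *Closed string field theory: quantum action and the Batalin–Vilkovisky master equation*, Nucl. Phys. B390 (1993) 33.
2. A. Sen and B. Zwiebach, *Quantum background independence of closed string field theory*, Nucl. Phys. B423 (1994) 580.
3. S. F. Moosavian and R. Pius, *Hyperbolic geometry and closed bosonic string field theory I*, arXiv:1706.07366.
4. S. Wolpert, *The hyperbolic metric and the geometry of the universal curve*, J. Diff. Geom. 31 (1990) 417.
5. K. Obitsu and S. Wolpert, *Grafting hyperbolic metrics and Eisenstein series*, Math. Ann. 341 (2008) 685.
6. A. Sen and B. Zwiebach, *String field theory: a review*, arXiv:2405.19421, §7.9.
7. K. Costello and B. Zwiebach, *Hyperbolic string vertices*, arXiv:1909.00033.
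8. J. E. Andersen, G. Borot and N. Orantin, *Geometric recursion*, arXiv:1711.04729.
9. A. H. Fırat and N. Valdes-Meller, *Topological recursion for hyperbolic string field theory*, arXiv:2409.02982.
10. H. Yu, *Hyperbolic string vertices as geometric chains*, arXiv:2611.20615.
11. J. R. Parker and J. Parkkonen, *Coordinates for quasi-Fuchsian punctured torus space*, Geom. Topol. Monogr. 1 (1998) 451.
12. S. Maloni, *C-gluing construction and slices of quasi-Fuchsian space*, arXiv:1902.02878.
13. I. Kra, *Horocyclic coordinates for Riemann surfaces and moduli spaces I*, J. Amer. Math. Soc. 3 (1990) 499.
14. C. McMullen, *Complex earthquakes and Teichmüller theory*, J. Amer. Math. Soc. 11 (1998) 283.
15. B. Maskit, *On the classification of Kleinian groups I: Koebe groups*, Acta Math. 135 (1975) 249.
16. K. Scannell and M. Wolf, *The grafting map of Teichmüller space*, J. Amer. Math. Soc. 15 (2002) 893.
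17. C. Hodgson and S. Kerckhoff, *Rigidity of hyperbolic cone-manifolds and hyperbolic Dehn surgery*, J. Diff. Geom. 48 (1998) 1.
18. P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.
19. D. Mumford, *A remark on Mahler's compactness theorem*, Proc. Amer. Math. Soc. 28 (1971) 289; L. Bers, *A remark on Mumford's compactness theorem*, Israel J. Math. 12 (1972) 400.
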